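# On the denominators of Kodaira energies and adjoint reductions of polarized manifolds

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $M$ be a smooth complex projective variety of dimension $n$ with canonical bundle $K$, and let $L$ be an ample line bundle on it. The Kodaira energy
$$\kappa\epsilon(M,L)=-\operatorname{Inf}\{t\in\mathbb Q\mid \kappa(K+tL)\ge0\}$$
is negative exactly when $K$ is not pseudo-effective, and is then rational by [BCHM]. For $n=3$, Fujita [F2] found all the values below $-\frac12$ by a detailed study of the second reduction and its singularities.

His Spectrum Conjecture [F1] predicts that, in each dimension, only finitely many values lie below a given negative number. For manifolds this was proved by Di Cerbo [D], using Birkar's boundedness theorem [B1], and it was extended by Han and Li [HL]. These proofs give no bound on the fractions which occur. Di Cerbo points out the problem of bounding their numerators effectively, as the Cone Theorem does for nef values, and describes it as extremely hard.

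Here we solve this problem in all dimensions. Let $s\ge n+2$ be an integer such that $K+sL$ is spanned; $s=\frac12n(n+1)+2$ will always do. We prove:

*If $\kappa\epsilon(M,L)=-a<0$, then the denominator of $a$ is at most $\big((n+1)s/a\big)^{n+1}$.*

The same estimate holds for every value of $t$ at which the model of $K+tL$ changes. So the number of adjoint reductions above a given level is bounded explicitly, and we bound their singularities too. No boundedness theorem for Fano varieties is used.

For $a\ge1$ the bound is $n^{O(n)}$, whereas the indices of terminal Fano varieties can be doubly exponential in $n$ (cf. [W]). Examples in §4 show that exponential growth really occurs, and that the growth is at least doubly exponential if $L$ is only nef and big. All the results are collected in (4.∞).

The main tool is the index bound of Xu and Zhuang [XZ]. The closest earlier work is that of Han, Qi and Zhuang [HQZ]. They bound the local volumes of the models in a minimal model program, and of relative cones over them, by means of a graded linear series with controlled singularities. Their constants depend on the initial pair. We follow their idea with two additions. First, jets of an adjoint bundle give a linear series whose constants do not depend on $(M,L)$. Second, the denominator in question divides a Cartier index on a two-sided cone over the extremal contraction.

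The passage from $L$ to $K+sL$ appears already in [D]. The two-sided cone is familiar from the description of flips by invariant theory [T]. For the relation between Fano indices and volumes of ordinary cones, see [Z].

## §1. Preliminaries

**(1.1)** We fix an integer $s\ge n+2$ such that $H=K+sL$ is spanned. Since $K+(n+1)L$ is nef, $H$ is ample. By [AS] we may take $s=\frac12n(n+1)+2$. The proof of Fujita's freeness conjecture in the recent preprint [O] allows $s=n+2$, but nothing below depends on it.

**(1.2)** The log discrepancy of a valuation $v$ on a $\mathbb Q$-Gorenstein variety $X$ is denoted by $A_X(v)$. It is $0$ for the trivial valuation. If $D$ is a $\mathbb Q$-Cartier divisor, $v(D)$ denotes the order of its pull-back.

Let $x\in X$ be a klt singularity of dimension $d$. For $v$ centered at the closed point $x$, put $\mathfrak a_T(v)=\{g\in\mathcal O_{X,x}\mid v(g)\ge T\}$ and
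$$\operatorname{vol}(v)=\lim_{T\to\infty}\frac{\operatorname{length}(\mathcal O_{X,x}/\mathfrak a_T(v))}{T^d/d!}.$$
Following [Li], we set $\widehat{\operatorname{vol}}(v)=A_X(v)^d\operatorname{vol}(v)$ and $\widehat{\operatorname{vol}}(x,X)=\operatorname{Inf}_v\widehat{\operatorname{vol}}(v)$, where $v$ runs over such valuations with $A_X(v)<\infty$.

**(1.3) Theorem** ([Bl], [XZ; Corollaries 1.2 and 1.4]).

1) *The infimum is attained, and a minimizer is invariant under any group acting on the singularity.*

2) *The local fundamental group of the smooth locus at $x$ has order at most $d^d/\widehat{\operatorname{vol}}(x,X)$. In particular, this number bounds the Cartier index at $x$ of every $\mathbb Q$-Cartier Weil divisor.*

The following consequence is well known.

**(1.4) Lemma.** *Suppose that $\mathbb G_m$ acts on $X$, possibly trivially, and fixes $x$. Then $\widehat{\operatorname{vol}}(x,X)$ is the infimum of $\widehat{\operatorname{vol}}(\operatorname{ord}_E)$ over the invariant prime divisors $E$ over $X$ with center $x$.*

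*Proof.* Let $v$ be a minimizer. The ideals $\mathfrak a_m=\mathfrak a_m(v)$ are invariant, so $\operatorname{lct}(\mathfrak a_m)$ is computed by an invariant divisor $E$ on an equivariant log resolution. Its center is $x$, and $\operatorname{vol}(\operatorname{ord}_E)\le e(\mathfrak a_m)/\operatorname{ord}_E(\mathfrak a_m)^d$, where $e$ is the multiplicity. Hence
$$\widehat{\operatorname{vol}}(\operatorname{ord}_E)\le \operatorname{lct}(\mathfrak a_m)^d\,e(\mathfrak a_m)\le A_X(v)^d\,e(\mathfrak a_m)/m^d .$$
The last term tends to $\widehat{\operatorname{vol}}(v)$, since $e(\mathfrak a_m)/m^d\to\operatorname{vol}(v)$ by [C]. ∎

**(1.5) Lemma.** *Let $v$ be a valuation of $\mathbb C(M)$ which is trivial or a multiple of a divisorial one. For every $m>n$ there is a subspace $J_m\subset H^0(M,mH)$ of dimension $\binom{m-1}{n}$ such that the divisor $D$ of any non-zero element of $J_m$ satisfies*
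$$v(D)\le m\,A_M(v).$$

*Proof.* Take a closed point $x$ in the closure of the center of $v$, and let $\mathfrak q\subset\mathfrak m_x$ be the base ideal of the members of $|H|$ through $x$. Its zero set is finite, because $|H|$ defines a finite morphism. Since $mH=K+sL+(m-1)H$, Nadel's Vanishing Theorem gives
$$H^1(M,\mathcal O(mH)\otimes\mathcal J(\mathfrak q^{m-1}))=0.$$
This multiplier ideal has finite cosupport and is contained in $\mathcal J(\mathfrak m_x^{m-1})=\mathfrak m_x^{m-n}$. Hence $H^0(M,mH)\to\mathcal O_{M,x}/\mathfrak m_x^{m-n}$ is surjective.

Let $J_m$ be a subspace mapped isomorphically onto the target. Then $\operatorname{mult}_xD<m$ for every $D$ as above. So $(M,\frac1mD)$ is klt near $x$ (cf. [La; 9.5.13]), which gives the inequality. ∎

## §2. Adjoint reductions

**(2.1)** From now on we regard $L$ as a fixed divisor. We run a $K$-minimal model program with scaling of $L$ (cf. [BCHM]):
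$$M=Y_0\dashrightarrow Y_1\dashrightarrow Y_2\dashrightarrow\cdots .$$
Each $Y=Y_i$ is projective, $\mathbb Q$-factorial and terminal, and $Y\dashrightarrow M$ contracts no divisor. The push-forward to $Y$ of a divisor $D$ on $M$ is denoted by $D_Y$.

Let $\tau_i$ be the least $t\ge0$ such that $K_Y+tL_Y$ is nef. If $\tau_i>0$, the next step contracts an extremal ray spanned by a curve $\Gamma$ with
$$K_Y\Gamma<0,\qquad (K_Y+\tau_iL_Y)\Gamma=0 .$$
We call the positive $\tau_i$ the *critical values*. They are rational, and $n+1\ge\tau_0\ge\tau_1\ge\cdots$. We put $\tau_{-1}=n+1$.

**(2.2)** Let $Y=Y_i$, and let $t$ be a rational number with $0<t\le\tau_{i-1}$. Let $p:X\to M$ and $q:X\to Y$ be a common resolution. All the preceding steps are $(K+tL)$-non-positive, so the Negativity Lemma gives
$$p^*(K+tL)=q^*(K_Y+tL_Y)+N,\qquad N\ge0,$$
where $N$ is $q$-exceptional. This is an equality of $\mathbb Q$-divisors if we use any representative of $K+tL$ on the left and its push-forward on the right. Since $L$ is nef, we also have $F:=q^*L_Y-p^*L\ge0$.

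If $K$ is not pseudo-effective, the program ends with a contraction of fiber type by [BCHM]. Let $\tau$ be the last critical value. Then $K+\tau L$ is pseudo-effective by the above formula. For $t<\tau$, the divisor $K_Y+tL_Y$ is negative on the fibers. Hence $\kappa\epsilon(M,L)=-\tau$.

**(2.3) Theorem.** *Let $Y$ and $t$ be as in (2.2). Then $\widehat{\operatorname{vol}}(y,Y)\ge(t/s)^n$ at every closed point $y\in Y$. Hence the order of the local fundamental group of the smooth locus, and the Cartier index at $y$ of any Weil divisor, are at most $(ns/t)^n$.*

*Proof.* Let $v$ be a divisorial valuation centered at $y$. By (2.2) we have $p^*K-q^*K_Y=N+tF$, so
$$A_Y(v)=A_M(v)+v(N)+t\,v(F).$$
For $D\in|mH|$ we have $q^*D_Y=p^*D+m((s-t)F-N)$. If $D$ comes from the space $J_m$ of (1.5), it follows that
$$v(D_Y)\le mA_M(v)+m(s-t)v(F)\le m\lambda,\qquad \lambda:=\frac st\,A_Y(v).$$
Take $m$ such that $mH_Y$ is Cartier. Dividing by a local generator, we embed $J_m$ linearly in $\mathcal O_{Y,y}$. The image meets $\mathfrak a_T(v)$ only in $0$ when $T>m\lambda$. Since $\dim J_m\sim m^n/n!$, we get $\operatorname{vol}(v)\ge\lambda^{-n}$. Now apply (1.4) and (1.3). ∎

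*Remark.* This applies to the minimal model of $K+tL$ obtained in the program, whenever $K+tL$ is pseudo-effective and $0<t\le n+1$. It replaces, for all reductions and all dimensions, the 2-factoriality of the second reduction in [F2; (2.5)].

To bound $\tau_i$ by intersecting with $\Gamma$, one would have to take a common multiple of all the local indices along $\Gamma$. This would cost a second exponential. We avoid it by working at a single point of a variety of dimension $n+1$.

## §3. The cone over an extremal contraction

**(3.1)** Let $Y=Y_i$ and $\tau=\tau_i>0$, and let $f:Y\to Z$ be the contraction of the ray spanned by $\Gamma$. It may be small, divisorial or of fiber type. Note that $L_Y$ is $f$-ample.

The numbers $D_Y\Gamma/L_Y\Gamma$, where $D$ runs over all the divisors on $M$, form a finitely generated subgroup of $\mathbb Q$ containing $1$. So this group is $\frac1k\mathbb Z$ for a positive integer $k$, which we call the *degree* of the ray. Taking $D=K$ we see that $k\tau\in\mathbb Z$.

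**Theorem.** $\quad k\le\big((n+1)s/\tau\big)^{n+1}$.

The proof occupies (3.2)–(3.5).

**(3.2)** *Construction of the cone.*

Take a Weil divisor $B$ on $Y$ with $(kB-L_Y)\Gamma=0$. By the Contraction Theorem [KM; 3.7], suitable multiples of $K_Y+\tau L_Y$ and $kB-L_Y$ are pull-backs of Cartier divisors on $Z$. Let $z=f(\Gamma)$, let $U$ be a small affine neighborhood of $z$, and put $V=f^{-1}(U)$. Then there are an integer $r>0$ with $r\tau\in\mathbb Z$, a rational $r$-canonical form $\omega$ and a rational function $h$ such that
$$\operatorname{div}_Y\omega=-r\tau L_Y,\qquad \operatorname{div}_Yh=r(kB-L_Y)\qquad\text{on }V.$$
With an indeterminate $u$, we set
$$S=\bigoplus_{m\in\mathbb Z}H^0(V,mL_Y)\,u^m\subset\mathbb C(M)[u,u^{-1}],\qquad C=\operatorname{Spec}S .$$
The negative degrees are essential when $f$ is birational.

(a) *$S$ is finitely generated.* The non-negative part is finitely generated since $L_Y$ is $f$-ample. The non-positive part has a Veronese subring in common with $\bigoplus_{m\ge0}H^0(V,mK_Y)$. The latter ring is finitely generated: this is clear unless $f$ is small, and then it is the existence of the flip. Finite generation of such section rings can be tested on a Veronese subring, so the claim follows.

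(b) Let $V^\circ$ be the smooth locus of $V$, and let $C^\circ=\operatorname{Spec}_{V^\circ}\bigoplus_{m\in\mathbb Z}\mathcal O(mL_Y)u^m$. This is a $\mathbb G_m$-bundle over $V^\circ$ whose ring of regular functions is $S$. In particular $C$ is normal.

*$C^\circ$ is an open subset of $C$ whose complement has codimension $\ge2$.* Indeed, $C^\circ\to C$ is an open immersion since $L_Y$ is ample on $V$. If the complement contained a prime divisor, there would be a rational function on the normal affine variety $C$ with a pole along this divisor and no other. It would be regular on $C^\circ$ but not in $S$, which is absurd.

Thus $\dim C=n+1$, and the grading gives an action of $\mathbb G_m$ on $C$.

(c) If $g$ is a local equation of $L_Y$ on $V^\circ$, then $u/g$ is an invertible fiber coordinate on $C^\circ$. Hence
$$\Omega=u^{r\tau}\,\omega\otimes(du/u)^{\otimes r}$$
has neither zeros nor poles on $C^\circ$. By (b), $\Omega$ generates $\mathcal O(rK_C)$. So $C$ is $\mathbb Q$-Gorenstein.

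(d) For $m\ne0$, the product $S_mS_{-m}$ lies in the maximal ideal $\mathfrak m_z$ of $S_0=\mathcal O(U)$. Otherwise $mL_Y$ would be principal near $f^{-1}(z)$, contradicting $L_Y\Gamma>0$. Therefore $\mathfrak m_z\oplus\bigoplus_{m\ne0}S_m$ is a maximal ideal of $S$. It defines a point $o\in C$ fixed by $\mathbb G_m$.

**(3.3)** *Discrepancies on the cone.*

Put $\Delta=\frac1r\operatorname{div}_M\omega+\tau L$. This is a $\mathbb Q$-divisor on $M$ representing $K+\tau L$, and $\Delta_Y=0$ on $V$.

Let $w$ be the order along an invariant prime divisor over $C$, and let $v$ be its restriction to $\mathbb C(M)$. Then $v$ is trivial or a multiple of a divisorial valuation (cf. [BHJ; 4.1]). Each homogeneous part of a Laurent polynomial is a linear combination of its $\mathbb G_m$-translates, so
$$w\Big(\sum\varphi_mu^m\Big)=\operatorname{Min}_m\{v(\varphi_m)+m\,w(u)\}.\tag{$*$}$$
We set $c=w(u)-v(L)$.

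**Lemma.** *We have $c\ge0$, $v(\Delta)\ge0$ and*
$$A_C(w)=A_M(v)+v(\Delta)+\tau c .$$
*In particular $C$ is klt.*

*Proof.* (a) For $m\gg0$ the bundle $mL$ is spanned, so there is $\varphi\in H^0(M,mL)$ with $v(\varphi)+m\,v(L)=0$. Since $Y\dashrightarrow M$ contracts no divisor, we have $\varphi u^m\in S$. Hence $mc=w(\varphi u^m)\ge0$.

(b) The valuation $v$ is non-negative on $S_0=\mathcal O(U)$ and $f$ is proper, so the center of $v$ on $Y$ lies in $V$. By (2.2) with $t=\tau$ we have $p^*\Delta=q^*\Delta_Y+N$. Thus $v(\Delta)=v(N)\ge0$.

(c) Suppose that $v=b\cdot\operatorname{ord}_E$, where $E$ is a prime divisor on a smooth model $X$ over $M$. Take coordinates $x_1,\dots,x_n$ at a general point of $E=\{x_1=0\}$, and put $\theta=(dx_1/x_1)\wedge dx_2\wedge\dots\wedge dx_n$. Writing $\omega=\psi\,\theta^{\otimes r}$, we have
$$v(\psi)=rA_M(v)+v(\operatorname{div}_M\omega).$$
By $(*)$, $w$ is monomial in $x_1$ and $u$, so $\theta\wedge du/u$ has a simple pole along $w$. As $\Omega=\psi u^{r\tau}(\theta\wedge du/u)^{\otimes r}$ generates $\mathcal O(rK_C)$, we obtain
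$$A_C(w)=\tfrac1r\,w(\psi u^{r\tau})=A_M(v)+\tfrac1r v(\operatorname{div}_M\omega)+\tau w(u).$$
This is the asserted formula.

If $v$ is trivial, then $c=w(u)\ne0$. So $w$ is the order along $u=0$ by (a), and both sides are equal to $\tau$.

(d) In either case $A_C(w)>0$. The exceptional divisors of an equivariant log resolution of $C$ are invariant, so $C$ is klt. ∎

**(3.4) Proposition.** $\quad\widehat{\operatorname{vol}}(o,C)\ge(\tau/s)^{n+1}$.

*Proof.* By (1.4) it suffices to treat a valuation $w$ as in (3.3) with center $o$. Put $\lambda=(s/\tau)A_C(w)$.

(a) Let $m>n$ be a multiple of $r$. The integral divisor
$$m\Delta+m(s-\tau)L=\tfrac mr\operatorname{div}_M\omega+msL$$
represents $mH$. Using it, we regard the space $J_m$ attached to $v$ in (1.5) as a space of rational functions. For $0\ne\varphi\in J_m$, the corresponding member of $|mH|$ is
$$D=\operatorname{div}_M\varphi+m\Delta+m(s-\tau)L .$$
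Since $D_Y\ge0$ and $\Delta_Y=0$ on $V$, we have $\varphi u^{m(s-\tau)}\in S$. Moreover, by (1.5) and (3.3),
$$w(\varphi u^{m(s-\tau)})=v(D)-m\,v(\Delta)+m(s-\tau)c\le mA_M(v)+m(s-\tau)c\le m\lambda .$$

(b) We have $S_j\ne0$ for all $j\gg0$, since $L$ is ample. Choose non-zero homogeneous elements $g_1,\dots,g_r\in S$ of $r$ consecutive degrees, and put $\beta=\operatorname{Max}_j w(g_j)$. Consider the subspaces
$$g_j\,J_m\,u^{m(s-\tau)}\subset S\qquad(1\le j\le r,\quad r\mid m,\quad m>n).$$
They lie in mutually distinct degrees, because $s-\tau\ge1$. Take the direct sum of those with $m\lambda+\beta<T$. By (a) and $(*)$, it meets $\mathfrak a_T(w)$ only in $0$. Hence
$$\operatorname{length}\big(\mathcal O_{C,o}/\mathfrak a_T(w)\big)\ \ge\ r\sum_{\substack{r\mid m,\ m>n\\ m\lambda+\beta<T}}\binom{m-1}{n}\ =\ \frac{(T/\lambda)^{n+1}}{(n+1)!}+O(T^n).$$
Thus $\operatorname{vol}(w)\ge\lambda^{-(n+1)}$, that is, $\widehat{\operatorname{vol}}(w)\ge(\tau/s)^{n+1}$. ∎

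**(3.5)** *Proof of (3.1).*

Let $B_C$ be the Weil divisor on $C$ obtained by pulling back $B$ to $C^\circ$ and taking the closure. The divisor of $u$ on $C^\circ$ is the pull-back of $L_Y$, so by (3.2; b)
$$rk\,B_C=\operatorname{div}_C(hu^r).$$
Thus $B_C$ is $\mathbb Q$-Cartier. Let $j$ be its Cartier index at $o$. By (1.3) and (3.4),
$$j\le (n+1)^{n+1}(s/\tau)^{n+1}.$$

The fractional ideal $\mathcal O(-jB_C)$ is graded. So, by Nakayama's Lemma, it is generated at $o$ by a homogeneous element $\eta$. Then $\eta^{rk}/(hu^r)^j$ is a homogeneous rational function which is a unit at $o$. Since $o$ is a fixed point, its degree must be zero. This means $k\deg\eta=j$. Hence $k$ divides $j$, and the theorem follows. ∎

**(3.6) Corollary.** *If $\kappa\epsilon(M,L)=-a<0$, then the denominator of $a$ is at most $((n+1)s/a)^{n+1}$, and the numerator is at most $((n+1)s)^{n+1}/a^n$.*

*For $\varepsilon>0$, put $Q=((n+1)s/\varepsilon)^{n+1}$ with $s=\frac12n(n+1)+2$. Then the critical values $\ge\varepsilon$ of all polarized $n$-folds together form a set of at most $(n+1)Q^2$ elements.*

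*Proof.* By (2.2), $a$ is a critical value. By (3.1), any critical value $\ge\varepsilon$ is a fraction in $(0,n+1]$ with denominator at most $Q$. ∎

**(3.7) Corollary.** *Suppose that $K+L$ is big, and put $Q=(2(n+1)s)^{n+1}$. Then $K+(1-Q^{-1})L$ is pseudo-effective, $\operatorname{vol}(K+L)\ge L^n/Q^n$, and $|m(K+L)|$ gives a birational map for every $m>2n^2Q$.*

*Proof.* The first assertion is clear if $\kappa\epsilon\ge-\frac12$. Otherwise $a=-\kappa\epsilon$ satisfies $\frac12<a<1$ and has denominator at most $Q$, so $a\le1-Q^{-1}$. The bound on the volume follows.

For $m>2n^2Q$ we can therefore write
$$m(K+L)\equiv K+(2n^2+\tfrac12)L+G$$
with an effective $\mathbb Q$-divisor $G$. By [EKL], the Seshadri constant of $L$ at a very general point is at least $1/n$, so that of $(2n^2+\frac12)L$ exceeds $2n$. Hence $m(K+L)$ separates two very general points, by the Vanishing Theorem as in [EKL; §4]. ∎

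*Remark.* The existence of a bound for $m$ depending only on $n$ is known (cf. [B2]). Here it is explicit and of the form $n^{O(n)}$.

## §4. Examples

We use the following standard fact. Let $M$ be a smooth projective toric variety, and let $L$ be a nef line bundle with polytope $P$. For rational $t>0$, we have $\kappa(K+tL)\ge0$ if and only if there is a rational point $y$ with
$$\langle\nu,y\rangle\ge t\operatorname{Min}_P\nu+1$$
for the primitive generator $\nu$ of every ray of the fan.

**(4.1)** *Exponential growth occurs.*

Fix $\delta_1,\dots,\delta_\ell\in\{1,2\}$. Take variables $y_{j,i}$ for $1\le j\le \ell$ and $0\le i\le3+\delta_j$. Let $P$ be the polytope defined by $y_{j,i}\ge0$ and
$$\sum_iy_{1,i}=4,\qquad \sum_iy_{j,i}=1+3y_{j-1,0}\quad(j\ge2).$$
The right sides are positive on $P$. So at each vertex exactly one variable of each block is non-zero, and the vanishing variables form a system of lattice coordinates. Thus $P$ defines a polarized toric manifold $(M,L)$ of dimension $\sum(3+\delta_j)$, a tower of projective bundles.

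We look for a point of $tP$ with all $y_{j,i}\ge1$. It is best to take $y_{j,i}=1$ for $i>0$, making each $y_{j,0}$ as large as possible. Then
$$y_{j,0}-1=c_j(t-1)-x_j,$$
where $c_0=1$, $c_j=3c_{j-1}+1$ and $x_0=0$, $x_j=3x_{j-1}+\delta_j$. So the condition is $t-1\ge x_j/c_j$ for all $j$. Since $x_j\le3^j-1<c_j$ and $\delta_j\ge1$, the ratios $x_j/c_j$ increase with $j$. Hence
$$\kappa\epsilon(M,L)=-1-x_\ell/c_\ell .$$

If all $\delta_j=1$, then $c_\ell=3x_\ell+1$. So the denominator is $c_\ell\ge3^\ell$, in dimension $4\ell$.

The $2^\ell$ choices of $(\delta_j)$ give distinct values of $x_\ell$, in dimensions at most $5\ell$. Taking products with elliptic curves does not change a negative Kodaira energy. Therefore polarized $n$-folds have at least $2^{\lfloor n/5\rfloor}$ distinct Kodaira energies between $-2$ and $-1$.

**(4.2)** *Ampleness cannot be weakened.*

Let $n\ge2$. Let $b_1,\dots,b_{n-1}$ be the first terms $2,3,7,43,\dots$ of Sylvester's sequence, and put $k=b_n=b_1\cdots b_{n-1}$. Then $\sum1/b_i=1$ and $k\ge2^{2^{n-2}}$. Let $P$ be the simplex with vertices $0$ and $b_ie_i$. It defines a nef and big line bundle $L$ on any smooth projective toric variety $M$ whose fan refines the normal fan of $P$. We claim that $\kappa\epsilon(M,L)=-1-1/k$.

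The facets of $P$ impose $y_i\ge1$ and $\sum(k/b_i)y_i\le tk-1$. This forces $t\ge1+1/k$.

Conversely, let $t=1+1/k$ and $y=(1,\dots,1)$. For $0\ne\nu\in\mathbb Z^n$ put $\mu=-\operatorname{Min}_P\nu\ge0$. Then
$$\langle\nu,y\rangle+\mu=\sum_i(\nu_ib_i+\mu)/b_i$$
is an integer and a sum of non-negative terms. If it is zero, then $\mu=-\nu_ib_i$ for all $i$, so $\mu$ is a positive multiple of $k$. In either case $\langle\nu,y\rangle+t\mu\ge1$, which proves the claim.

**(4.3)** *Remark.* The constants are far from sharp in small dimensions, and our method does not list the values which occur. In the range $\kappa\epsilon\le-1$, the logarithm of the largest denominator lies between constant multiples of $n$ and $n\log n$; we do not determine its exact order. We also do not treat the case, included in the conjecture of [F1], where $M$ itself has terminal singularities. Smoothness is used in (1.1) and (1.5).

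**(4.∞)** *Summary.* Let $(M,L)$ be a polarized manifold of dimension $n$, and let $s$ be as in (1.1).

1) Every critical value $\tau$, in particular $\tau=-\kappa\epsilon(M,L)$ when this is positive, has denominator at most $((n+1)s/\tau)^{n+1}$. The degree of the contracted ray has the same bound, cf. (3.1).

2) The models reached by steps with critical values $\ge t$, where $0<t\le n+1$, have local Cartier indices at most $(ns/t)^n$, cf. (2.3).

3) The number of Kodaira energies $\le-1$ in dimension $n$ is at least $2^{\lfloor n/5\rfloor}$ and at most $n^{O(n)}$, cf. (3.6) and (4.1).

4) If $K+L$ is big, then $|m(K+L)|$ is birational for all $m>2n^2(2(n+1)s)^{n+1}$, cf. (3.7).

5) For nef and big $L$, no singly exponential bound on the denominator exists, cf. (4.2).

## References

[AS] U. Angehrn and Y.-T. Siu, Effective freeness and point separation for adjoint bundles, Invent. Math. 122 (1995).

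[B1] C. Birkar, Anti-pluricanonical systems on Fano varieties, Ann. of Math. 190 (2019).

[B2] C. Birkar, Geometry of polarised varieties, Publ. Math. IHÉS 137 (2023).

[BCHM] C. Birkar, P. Cascini, C. Hacon and J. McKernan, Existence of minimal models for varieties of log general type, J. Amer. Math. Soc. 23 (2010).

[Bl] H. Blum, Existence of valuations with smallest normalized volume, Compos. Math. 154 (2018).

[BHJ] S. Boucksom, T. Hisamoto and M. Jonsson, Uniform K-stability, Duistermaat–Heckman measures and singularities of pairs, Ann. Inst. Fourier 67 (2017).

[C] S. D. Cutkosky, Multiplicities associated to graded families of ideals, Algebra Number Theory 7 (2013).

[D] G. Di Cerbo, On Fujita's spectrum conjecture, arXiv:1603.09315.

[EKL] L. Ein, O. Küchle and R. Lazarsfeld, Local positivity of ample line bundles, J. Differential Geom. 42 (1995).

[F1] T. Fujita, On Kodaira energy of polarized log varieties, J. Math. Soc. Japan 48 (1996).

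[F2] T. Fujita, On Kodaira energy and adjoint reduction of polarized threefolds, arXiv:alg-geom/9611031.

[HL] J. Han and Z. Li, On Fujita's conjecture for pseudo-effective thresholds, arXiv:1705.08862.

[HQZ] J. Han, L. Qi and Z. Zhuang, Boundedness in general type MMP, arXiv:2506.20183.

[KM] J. Kollár and S. Mori, Birational geometry of algebraic varieties, Cambridge Univ. Press, 1998.

[La] R. Lazarsfeld, Positivity in algebraic geometry II, Springer, 2004.

[Li] C. Li, Minimizing normalized volumes of valuations, Math. Z. 289 (2018).

[O] OpenAI, Fujita's freeness conjecture, preprint, 2026, github.com/openai/math.

[T] M. Thaddeus, Geometric invariant theory and flips, J. Amer. Math. Soc. 9 (1996).

[W] C. Wang, Fano varieties with conjecturally largest Fano index, arXiv:2308.06563.

[XZ] C. Xu and Z. Zhuang, Uniqueness of the minimizer of the normalized volume function, arXiv:2005.08303.

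[Z] Z. Zhuang, Stability of klt singularities, arXiv:2307.10525.
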